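\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\Y}{\overline{\mathcal Y}}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}

\title[Generalized Lam\'e curves of arbitrary weight]{Flatness, genus and irreducibility of generalized Lam\'e curves of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou, Wang and Wu constructed a flat family over the space of weights and poles whose generic fiber is a generalized Lam\'e curve (GLC). At half-integral weights its fiber is in general larger than the GLC. We remove the genericity assumption and determine the basic geometry of these curves. Let the weights be arbitrary complex numbers with sum $n\in\mathbb N$.

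(i) The GLCs themselves form a flat family of connected Cohen--Macaulay curves, which extends over all pole collisions and all moduli $\tau$.

(ii) Every GLC is a local complete intersection. Its canonical divisor is $2n-2$ times its divisor at infinity. Its arithmetic genus is $1+(n-1)F$, where $F$ is the dimension of a zero weight space of $\mathfrak{sl}_2$.

(iii) On every elliptic curve, the GLC with general poles is irreducible. If the elliptic curve is also general, the GLC is smooth.

We deduce that the general log-free curve is smooth and irreducible, and we prove the expected sufficiency of the conditions for Type-II boundary points.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item $E_\tau=\C/(\Z+\Z\tau)$, the Weierstrass functions are $\wp,\zeta,\sigma$, and $\eta(\omega)=\zeta(z+\omega)-\zeta(z)$ for a period $\omega$.
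\item Tuples are written in boldface, $|\bk|=\sum k_i$, and $\ell_i=2n_i$.
\item A curve is a projective scheme of pure dimension one, with $p_a=1-\chi(\mathcal O)$. Families are complex spaces. \emph{General} means outside a proper closed analytic subset.
\item For a monic polynomial $y$, the condition $y\mid f$ stands for the equations given by the coefficients of the remainder of $f$ modulo $y$.
\end{itemize}

\section{Introduction}

\subsection{Generalized Lam\'e curves}
Let $\bn\in\C^r$ have total weight $n=|\bn|\in\Z_{\ge0}$, and let $p_1,\dots,p_r\in\C$ be distinct in $E_\tau$. We consider the equation
\begin{equation}\label{GLE}
w''=Qw,\qquad Q=\sum_i n_i(n_i+1)\wp(z-p_i)+\sum_iA_i\zeta(z-p_i)+B,
\end{equation}
with $\sum A_i=0$, and its solutions of Hermite--Halphen type
\[
w=e^{hz}\prod_{\mu=1}^n\sigma(z-a_\mu)\prod_{i=1}^r\sigma(z-p_i)^{-n_i}.
\]
The elliptic function $u=w'/w$ is unchanged by $(a_\mu,h)\mapsto(a_\mu+\omega,h+\eta(\omega))$. The classes of pairs $(\mathbf a,h)$ form an affine line bundle over $\Sym^nE_\tau$. Adding a divisor $H=\{h=\infty\}$ gives a $\mathbb P^1$-bundle $\mathcal P_n$.

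A point of $\mathcal P_n$ is \emph{interior} if $h$ is finite and the $a_\mu$ are distinct in $E_\tau$ from each other and from the $p_i$. At such a point, $w$ solves an equation \eqref{GLE} exactly when
\begin{equation}\label{G}
G_\mu:=h+\sum_{\nu\ne\mu}\zeta(a_\mu-a_\nu)-\sum_in_i\zeta(a_\mu-p_i)=0\qquad(1\le\mu\le n).
\end{equation}
The \emph{generalized Lam\'e curve} $\Y_{\bn,\bp}(\tau)$ of Chou, Wang and Wu \cite{CWW} is the scheme-theoretic closure in $\mathcal P_n$ of the interior scheme \eqref{G}. For $n=0$ it is $\mathbb P^1$.

The main theorem of \cite{CWW}, Theorem 4.4 there, gives a flat family over the space of all $(\bn,\bp)$ whose generic fiber is the GLC. If some $\ell_i$ lies in $\{0,\dots,n-1\}$, the fiber contains further components. This range includes the weights of most interest, those of the log-free equations. For them the theorem does not say that the GLC itself varies flatly.

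\subsection{Main results}
From now on $n\ge1$.

\subsubsection{Flat families for all weights}
Fix a subset $I\subset\{1,\dots,r\}$ and integers $\ell_i\ge0$ for $i\in I$. Let $S$ be the manifold of all $s=(\bn,\bp,\tau)$ with $|\bn|=n$ and $2n_i=\ell_i$ for $i\in I$. The poles are allowed to collide.

Call $s$ \emph{regular} if the $p_i$ are distinct in $E_\tau$ and $\ell_i\notin\Z_{\ge0}$ for $i\notin I$. We assume that regular points exist; they are then open and dense. Every GLC occurs at a regular point, for the choice $I=\{i:\ell_i\in\Z_{\ge0}\}$, and we make this choice whenever $\bn$ is fixed.

Let $V_i$ be the simple $\mathfrak{sl}_2$-module $L_{\ell_i}$ if $i\in I$, and the Verma module $M_{\ell_i}$ otherwise. Put
\[
K=\{\bk\in\Z_{\ge0}^r:\ |\bk|=n,\ k_i\le\ell_i\text{ for }i\in I\},\qquad F=\#K .
\]
Thus $F$ is the dimension of the zero weight space of $V_1\otimes\dots\otimes V_r$.

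For any $s\in S$, let $q_1,\dots,q_t$ represent the distinct classes of the $p_i$. Put $J_b=\{i:p_i\equiv q_b\}$ and $\lambda_b=\sum_{i\in J_b}\ell_i$. Let $c_{b,j}$ be the composition multiplicity of the simple module $L_{\lambda_b-2j}$ in $\bigotimes_{i\in J_b}V_i$. Let $\iota_\bj\colon\mathcal P_{n-|\bj|}\to\mathcal P_n$ be the embedding that adds $j_b$ roots at $q_b$ and keeps the function $u$.

\begin{theorem}\label{A}
The relative $\mathcal P_n$ over $S$ has a closed subspace $\Y^I$, flat over $S$, with the following properties.
\begin{enumerate}
\item Over every regular point, the fiber is the scheme $\Y_{\bn,\bp}(\tau)$.
\item Every fiber is a connected Cohen--Macaulay curve of arithmetic genus $1+(n-1)F$. If $I=\emptyset$, it is a local complete intersection.
\item For every $s\in S$ there is an equality of cycles
\[
[\Y^I_s]=\sum_{\bj\in\Z_{\ge0}^t,\ |\bj|\le n}\Big(\prod_bc_{b,j_b}\Big)\,\big[\iota_\bj\,\Y_{\boldsymbol\lambda/2-\bj,\,\mathbf q}(\tau)\big].
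\]
\end{enumerate}
\end{theorem}

The family of \cite{CWW} is the case $I=\emptyset$, with $\tau$ fixed. For $I\ne\emptyset$ the special fibers need not be Gorenstein (Example \ref{notGor}).

\subsubsection{The canonical divisor}
Let $\infty_\bk$ be the point of $H$ with root divisor $\sum k_i[p_i]$. On the interior, the dualizing sheaf of the GLC is generated by
\[
\Omega=\Res\frac{dh\wedge da_1\wedge\dots\wedge da_n}{G_1\cdots G_n}.
\]

\begin{theorem}\label{B}
Let $\bn$, $\tau$ and the distinct poles $\bp$ be arbitrary.
\begin{enumerate}
\item $\Y_{\bn,\bp}(\tau)$ is a local complete intersection curve. It meets $H$ transversally, in the points $\infty_\bk$ with $\bk\in K$.
\item A point with finite $h$ lies on it if and only if $w$ solves an equation \eqref{GLE} that is log-free at $p_i$ for all $i\in I$.
\item $\Omega$ extends to a section of the dualizing sheaf with divisor $(2n-2)\sum_{\bk\in K}\infty_\bk$. Hence $p_a=1+(n-1)F$.
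\end{enumerate}
\end{theorem}

The points at infinity were found in \cite[Theorem 3.12]{CWW}. The necessity in (2) is \cite[Theorem 3.14]{CWW}. The sufficiency was left open in the remark following it.

\subsubsection{Irreducibility and smoothness}

\begin{theorem}\label{C}
Let $\bn$ be arbitrary.
\begin{enumerate}
\item For every $\tau$ and general $\bp$, the GLC is reduced and irreducible.
\item For general $(\bp,\tau)$, it is a smooth connected curve of genus $1+(n-1)F$.
\item If some $\ell_i\notin\Z_{\ge0}$, it is reduced for all $\tau$ and all distinct poles.
\end{enumerate}
\end{theorem}

None of the hypotheses can simply be dropped. For $\bn=(\frac12,\frac12,\frac12,\frac12)$ with poles at the half-periods, the GLC is reducible and nonreduced \cite[Example 3.2]{CWW}. For $r=1$, $n=2$ and $p_1=0$, it has the local equation $\wp(a_1)^2+\wp(a_1)\wp(a_2)+\wp(a_2)^2=g_2/4$, which acquires a node when $g_2=0$.

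\subsubsection{Applications}
For $\bn\in(\frac12\mathbb N)^r$, let $V_{\bn,\bp}(\tau)$ be the affine scheme of parameters $(\mathbf A,B)$ for which \eqref{GLE} is log-free. It is a reduced curve by \cite[Theorem 5.3]{CWW}.

For any $\bn$, put $c=\sum a_\mu-\sum n_ip_i$ and $\mathbf z=\frac1n\sum n_i\zeta(c-p_i)-h$. The pre-modular forms of \cite[\S6.3]{CWW} are built from the characteristic polynomial $W_{\bn,\bp}$ of $\mathbf z$ with respect to the addition map $c\colon\Y_{\bn,\bp}(\tau)\to E_\tau$.

\begin{corollary}\label{D}
For every $\tau$ and general $\bp$, the curve $V_{\bn,\bp}(\tau)$ is irreducible, and $W_{\bn,\bp}$ is irreducible over $\C(E_\tau)$. For almost all $(\bp,\tau)$, the curve $V_{\bn,\bp}(\tau)$ is smooth.
\end{corollary}

\subsection{Relation to previous works}

\subsubsection{Lam\'e curves}
For $r=1$ the GLC is the classical hyperelliptic curve of arithmetic genus $n$, see \cite{CLW}, and the irreducibility of $W$ is due to Lin and Wang \cite{LW}. Fu and Lin \cite{FL} and Kuo and Liang \cite{KL} study symmetric configurations in which the curves split.

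The multiplicities in Theorem \ref{A}(3) are those of the category $\mathcal O$ dictionary in \cite[\S4.2]{CWW}. Connectedness is also stated there. It is deduced from a connected, in general nonreduced, special fiber. A disconnected curve can have such a limit, so we give an independent proof.

\subsubsection{Bethe equations and fusion products}
The equations \eqref{G} are the Bethe equations of the elliptic Gaudin model \cite{FS}. In genus zero, Bethe algebras are coordinate rings of Schubert intersections \cite{MTV}, and Speyer \cite{Sp} extended these intersections to a Cohen--Macaulay family over $\overline M_{0,r}$. Our family needs no blow-up of the diagonals. The reason is that fusion products for $\mathfrak{sl}_2$ \cite{FLo} do not depend on the direction of collision, a theorem of B.~Feigin and E.~Feigin \cite{FF}. Lemma \ref{fusion} is a version of their dimension bound, and its proof follows their recursion.

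\subsubsection{Holonomy}
We bound tangent spaces by the variation of monodromy. This method comes from the theory of projective and affine structures \cite{He,Ve,ABW}.

\subsection{Remaining questions}
We do not describe the special configurations for which the GLC is reducible. We also do not decide whether $\tau$ must be general in Theorem \ref{C}(2) when at least two weights are nonzero.

\section{A rational model for pole collisions}

\subsection{The fusion algebra}
Let $\mathbf m$ be a finite tuple with entries in $\Z_{\ge0}\cup\{\infty\}$, and put $\delta_j=\sum_i\min(j,m_i)$. Let $N_k(\mathbf m)$ be the number of integer tuples $\bk$ with $0\le k_i\le m_i$ and $|\bk|=k$. Write $y=z^k+c_{k-1}z^{k-1}+\dots+c_0$. Let $\cA_k(\mathbf m)$ be the quotient of $\C[c_0,\dots,c_{k-1}]$ by the relations
\[
y\mid z^{\delta_j}y^{(j)}\qquad(j\ge1).
\]

\begin{lemma}\label{fusion}
$\dim\cA_k(\mathbf m)\le N_k(\mathbf m)$.
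\end{lemma}

\begin{proof}
We may replace $\infty$ by $k$ and use induction on $|\mathbf m|$. Put $\cA=\cA_k(\mathbf m)$ and $\varphi_j(y)=y^{(j)}/(j!\,y)\in\cA((z^{-1}))$. The relations say that $\varphi_j(y)\in z^{-\delta_j}\cA[z]$. The case $k=0$ is clear. If $k>0$ and $\mathbf m=0$, then $\varphi_1=k/z+\cdots$ is a polynomial, so $\cA=0$.

Otherwise let $m\ge1$ be a largest entry. Replace it by $m-1$ to get $\mathbf m'$, and by $0$ to get $\mathbf m''$. Then $N_k(\mathbf m)=N_{k-1}(\mathbf m')+N_k(\mathbf m'')$.

Over $\bar\cA=\cA/(c_0)$ we have $y=z\bar y$ and
\[
\varphi_j(y)=\varphi_j(\bar y)+z^{-1}\varphi_{j-1}(\bar y).
\]
For $j<m$ we have $\delta_j\ge\delta_{j-1}+1$, so ascending induction gives $\varphi_j(\bar y)\in z^{-\delta_j}\bar\cA[z]$. For $j\ge m$ the number $\delta_j$ is constant, and $\varphi_j(\bar y)=0$ for large $j$. So descending induction gives $\varphi_j(\bar y)\in z^{1-\delta_j}\bar\cA[z]$. Hence $\bar\cA$ is a quotient of $\cA_{k-1}(\mathbf m')$.

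Next, Taylor's formula gives $c_0=\sum_i(-z)^iy^{(i)}/i!$. Thus $c_0y^{(j)}$ lies in the ideal generated by the $z^iy^{(i)}$ with $0\le i\le j$. Since $\delta_i-i\le\delta_i''\le\delta_j''$ for these $i$, we get $c_0\varphi_j(y)\in z^{-\delta''_j}\cA[z]$. So $c_0\cA$ is a cyclic $\cA_k(\mathbf m'')$-module. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Finite flatness}
Put $m_i=\ell_i$ for $i\in I$ and $m_i=\infty$ for $i\notin I$. Fix $k\ge0$ and $d\ge\max(k,1)$. Let $\mathbb B$ be the affine space of quadruples $(P,\epsilon,\bn,\bp)$. Here $P$ is a monic polynomial of degree $d$, $\epsilon\in\C$, and the $n_i$ with $i\notin I$ are free. In this section the total weight is unrestricted, and points are compared in $\C$ rather than in $E_\tau$.

Let $y$ be monic of degree $k$. Let $X^\circ\subset\C^k\times\mathbb B$ be the locus where $\epsilon\ne0$, the roots $a_\mu$ of $y$ are simple and different from the $p_i$, and
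\begin{equation}\label{rat}
P(a_\mu)+\epsilon\Big(\sum_{\nu\ne\mu}\frac1{a_\mu-a_\nu}-\sum_i\frac{n_i}{a_\mu-p_i}\Big)=0\qquad(1\le\mu\le k).
\end{equation}
These equations prescribe $P$ modulo $y$. So $X^\circ$ is smooth and irreducible of dimension $\dim\mathbb B$, and its fibers $X^\circ_{\bn,\bp}$ are smooth and irreducible of dimension $d+1$. Let $X$ be the reduced closure of $X^\circ$, and let $X_{\bn,\bp}$ be its scheme-theoretic fibers. Put $N=N_k(m_1,\dots,m_r,\infty,\dots,\infty)$, with $d$ added entries.

\begin{proposition}\label{model}
\begin{enumerate}
\item $X\to\mathbb B$ is finite and flat of degree $N$. In particular, $X$ and all $X_{\bn,\bp}$ are Cohen--Macaulay.
\item Over $\epsilon=0$ and $P=\prod(z-\pi_a)$, the cycle of the fiber is the sum of the $N$ points
\begin{equation}\label{points}
y=\prod_i(z-p_i)^{k_i}\prod_a(z-\pi_a)^{k'_a},\qquad k_i\le m_i,\quad|\bk|+|\bk'|=k.
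\end{equation}
\item If $(\bn,\bp)$ is regular, then $X_{\bn,\bp}$ is the reduced closure of $X^\circ_{\bn,\bp}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Equations.}
Put $T=\prod(z-p_i)$ and $v=P-\epsilon\sum n_i/(z-p_i)$. On $X^\circ$, and hence on $X$, we have
\begin{equation}\label{E0}
y\mid T(\epsilon y''+2vy').
\end{equation}
Thus $R=(\epsilon y''+2vy')/y$ lies in $T^{-1}\mathcal O(X)[z]$, and $L=\epsilon\partial^2+2v\partial-R$ annihilates $y$.

Expand the coefficients of $L$ at $z+t$ in powers of $t$. Let $\Delta_j\in\mathcal O(X)[z,T^{-1}]$ be the determinant of the map $f(t)\mapsto Lf\bmod t^j$ on polynomials of degree less than $j$.

At a point with $\epsilon\ne0$, let $\tilde y$ be a second solution of $L$. The map
\[
f\longmapsto(f(0),\,f'(0),\,Lf\bmod t^j)
\]
on $\C[t]/(t^{j+2})$ is triangular, with determinant $\epsilon^jj!\,(j+1)!$. Applying it to the vectors $y(z+t),\tilde y(z+t),1,t,\dots,t^{j-1}$ gives
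\begin{equation}\label{Wr}
\Delta_j=\epsilon^j\,\Wr(y^{(j)},\tilde y^{(j)})/\Wr(y,\tilde y).
\end{equation}
Modulo $\epsilon$ the operator has order one. The same computation, with $f\mapsto(f(0),Lf\bmod t^j)$ and $j+1$ vectors, gives
\begin{equation}\label{Delta0}
\Delta_j=(-2P)^j\,y^{(j)}/y\qquad\text{in }(\mathcal O(X)/\epsilon)((z^{-1})).
\end{equation}

At a very general point of $X^\circ$, the poles are distinct and we can take $\tilde y=(z-p_i)^{\ell_i+1}\cdot(\text{unit})$ near $p_i$. The denominator in \eqref{Wr} then has order $\ell_i$. The numerator has order at least $\ell_i-j$, and it is holomorphic if $i\in I$. So $\Delta_j$ has a pole of order at most $\min(j,m_i)$. Since $X$ is reduced, it follows that
\begin{equation}\label{Ej}
\Delta_j\prod_i(z-p_i)^{\min(j,m_i)}\in\mathcal O(X)[z].
\end{equation}

\textbf{Step 2: Upper bound.}
Give $z$, the $p_i$ and the roots of $y$ and $P$ degree $1$. Give $\epsilon$ degree $d+1$ and the $n_i$ degree $0$. Then $\mathcal O(X)$ is graded. Set $\epsilon=0$, $\bp=0$ and $P=z^d$. By \eqref{Delta0} and \eqref{Ej}, the resulting ring is a quotient of
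\[
\C[\bn]\otimes\cA_k(m_1,\dots,m_r,\infty,\dots,\infty).
\]
By Lemma \ref{fusion} and the graded Nakayama lemma, $\mathcal O(X)$ is generated by $N$ elements over $\mathcal O(\mathbb B)$.

\textbf{Step 3: Lower bound.}
Let $(\bn,\bp)$ be regular and let $TP$ have simple roots. At $\epsilon=0$, equation \eqref{E0} reads $y\mid TPy'$. The $N$ distinct polynomials \eqref{points} solve it. They are nondegenerate solutions. Indeed, a first-order deformation $\dot y$ makes $TP\,(\dot y/y)'$ a polynomial. Then $\dot y/y$ has no pole, and $\dot y=0$ because $\deg\dot y<k$.

The implicit function theorem gives $N$ solutions of \eqref{E0} over all nearby points of $\mathbb B$. For $\epsilon\ne0$ they satisfy $Ly=0$, so their roots away from the poles are simple. A root at $p_i$ would have multiplicity $\ell_i+1$. This is impossible, since the multiplicity is an integer at most $k_i\le m_i$. So these solutions lie in $X^\circ$.

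Thus $\mathcal O(X)$ has rank at least $N$, and by Step 2 it is free of rank $N$. This proves (1). It also proves (2) over a dense set of points with $\epsilon=0$, hence everywhere by continuity. Finally, a regular $X_{\bn,\bp}$ is flat over the space of $(P,\epsilon)$, and over an open set its fibers consist of $N$ distinct points of $X^\circ$. This gives (3).
\end{proof}

\subsection{Special fibers of the model}
Take $k=d=n$ and any $(\bn,\bp)$. Define $q_b$, $\lambda_b$ and $c_{b,j}$ as in the introduction. For $|\bj|\le n$, consider the model with $n-|\bj|$ roots, $\deg P=n$, poles $\mathbf q$ and weights $\boldsymbol\lambda/2-\bj$. We choose its set $I$ so that these data are regular. Let $X^\bj$ be the image of its fiber under $\bar y\mapsto\bar y\prod(z-q_b)^{j_b}$. By Proposition \ref{model}, $X^\bj$ is integral and Cohen--Macaulay of dimension $n+1$.

\begin{proposition}\label{cycle}
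$[X_{\bn,\bp}]=\sum_\bj\big(\prod_bc_{b,j_b}\big)[X^\bj]$.
\end{proposition}

\begin{proof}
Every component of $X_{\bn,\bp}$ has dimension $n+1$ and meets $\{\epsilon\ne0\}$. There, \eqref{E0} shows that $y=\bar y\prod(z-q_b)^{j_b}$, where $\bar y$ has simple roots away from $\mathbf q$ and solves \eqref{rat} with the weights $\boldsymbol\lambda/2-\bj$. Hence $[X_{\bn,\bp}]=\sum c(\bj)[X^\bj]$ for some integers $c(\bj)\ge0$.

Let $\chi_i(x)=\sum_{0\le a\le m_i}x^a$ be the normalized character of $V_i$, and let $\chi^\lambda$ be that of $L_\lambda$. Take $P$ general and $|\bk|\le n$. Compare the local degrees over the space of $(P,\epsilon)$ at the point
\[
\epsilon=0,\qquad y=(z-\pi_1)^{n-|\bk|}\prod(z-q_b)^{k_b}.
\]
By Proposition \ref{model}(2), the coefficients of $\mathbf x^\bk$ agree in
\[
\prod_b\prod_{i\in J_b}\chi_i(x_b)\qquad\text{and}\qquad\sum_\bj c(\bj)\prod_bx_b^{j_b}\chi^{\lambda_b-2j_b}(x_b).
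\]
This linear system for $c(\bj)$ is unitriangular. By the definition of $c_{b,j}$, it is solved by $c(\bj)=\prod_bc_{b,j_b}$.
\end{proof}

\section{Geometry of generalized Lam\'e curves}

\subsection{The residue equations on the boundary}\label{charts}
Fix a point of $\mathcal P_n$ over some $s\in S$. The substitution $(p_i,h)\mapsto(p_i+\omega,h-n_i\eta(\omega))$ preserves $u$. So we may choose representatives such that congruent points among the $a_\mu,p_i$ are equal.

The coefficients of $y=\prod(z-a_\mu)$, together with $h$ or $1/h$, are then fiber coordinates near our point. Put $\epsilon=1$ if the point has finite $h$, and $\epsilon=1/h$ if it lies on $H$. We have
\[
u=\frac{y'}y-\sum_i\frac{n_i}{z-p_i}+h+g(z),
\]
where $g$ is holomorphic in the coordinates and in $z$ near the roots of $y$. Define a subspace $Z$ by the $n$ equations
\begin{equation}\label{Z}
y\ \Big|\ T\Big(\epsilon y''+2\epsilon\Big(h+g-\sum_i\frac{n_i}{z-p_i}\Big)y'\Big).
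\end{equation}
This is independent of the chart. Indeed, it says that $\theta=\prod\sigma(z-a_\mu)$ divides $\epsilon\prod\sigma(z-p_i)\cdot\big(\theta''+2(h-\sum n_i\zeta(z-p_i))\theta'\big)$. On the interior, \eqref{Z} is equivalent to \eqref{G}.

On $Z_s\setminus H$, the function $Q=u'+u^2$ has poles only at the $p_i$, of order at most two. In particular the other roots of $y$ are simple.

Let $s$ be regular. Then $Z_s\setminus H$ is the set of points where $w$ solves an equation \eqref{GLE}. There the multiplicity of $y$ at $p_i$ is $0$ or $\ell_i+1$, and the second case requires $i\in I$.

Still for regular $s$, put $x=z-p_i$, and let $y_i=x^k+\sum_{j<k}c_jx^j$ be the factor of $y$ whose roots are near $p_i$. Put $b=\epsilon(u-y_i'/y_i+n_i/x)$, which is holomorphic near $x=0$. Weierstrass division gives a holomorphic $\rho$ and functions $e_j$ with
\begin{equation}\label{cluster}
\mathcal Ly_i:=\epsilon xy_i''+(2xb-\epsilon\ell_i)y_i'-\rho y_i=\sum_{j<k}e_jx^j .
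\end{equation}
The $e_j$ are the equations of $Z$ that belong to these roots. With $c_k=1$, we have
\begin{equation}\label{rec}
e_j=\epsilon(j+1)(j-\ell_i)c_{j+1}+(\text{a linear combination of }c_0,\dots,c_j).
\end{equation}

We use one known formula, due to Wang \cite[Proposition 2.1]{CWW}. Give the $A_j$ degree $1$ and $B$ degree $2$. For $i\in I$, the log-free condition at $p_i$ is a polynomial equation in $(\mathbf A,B)$ whose top part is a nonzero multiple of
\begin{equation}\label{top}
\prod_{j=0}^{\ell_i}\big(A_i-(\ell_i-2j)B^{1/2}\big).
\end{equation}

\begin{lemma}\label{Zlemma}
\begin{enumerate}
\item For every $s$, the fiber $Z_s$ has pure dimension one. On an irreducible component that misses $H$, the function $Q$ is constant.
\item For regular $s$, the set $Z_s\cap H$ consists of all $\infty_\bk$ with $|\bk|=n$. At these points $Z_s$ is smooth, with local coordinate $\epsilon$. The function $y(p_i)$ vanishes identically on the branch if $k_i>m_i$, and to order exactly $k_i$ otherwise.
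\item For regular $s$ and $i\in I$, the set of points of $Z_s\setminus H$ where $y(p_i)=0$ and \eqref{GLE} is log-free at $p_i$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every component has dimension at least one. On $H$ the equations read $y\mid Ty'$, so all roots lie at the poles and $Z_s\cap H$ is finite. A component that meets $H$ is therefore a curve.

A component that misses $H$ is compact, and $Q$ maps it holomorphically to a finite-dimensional vector space. So $Q$ is constant. A point is determined by $u$. By the equation $u'+u^2=Q$, it is determined by the value of $u$ at one point. So this component is also a curve.

(2) The solutions of $y\mid Ty'$ are nondegenerate, as in Step 3 of the proof of Proposition \ref{model}. This gives the smoothness. At $\epsilon=0$ we have $b=1$ and $\rho=2k_i$, so the coefficient of $c_j$ in \eqref{rec} is $2(j-k_i)+O(\epsilon)$. Induction on $j$ gives
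\[
c_j=\epsilon(j-\ell_i)\,c_{j+1}\cdot(\text{unit})\qquad(0\le j<k_i).
\]
This determines the order of $c_0=y_i(0)$.

(3) Otherwise both conditions hold on a whole component $C$. If $C$ misses $H$, then $Q$ is constant on $C$. This is absurd, since \eqref{GLE} has only one solution with exponent $n_i+1$, up to scale. So $C$ contains some $\infty_\bk$, and $k_i>\ell_i$ by (2). Along this branch
\[
u=h+\sum_j(k_j-n_j)\zeta(z-p_j)+O(\epsilon)
\]
away from the poles. Hence $A_j=(2k_j-\ell_j)h+O(1)$ and $B=h^2+O(1)$. Since $2k_i-\ell_i>\ell_i$, the product \eqref{top} grows like $h^{\ell_i+1}$. This contradicts the log-free condition.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{proofB}

\textbf{Step 1: Local equations.}
By Lemma \ref{Zlemma}(2), the branch of $Z_s$ at $\infty_\bk$ contains interior points exactly when $\bk\in K$. At these points the GLC coincides with $Z_s$.

Now take a point of $Z_s\setminus H$ at which $y$ has multiplicity $\ell+1$ at $p_i$, where $\ell=\ell_i$. We use \eqref{rec} to eliminate $c_1,\dots,c_\ell$. The coefficient of $c_{\ell+1}$ in $e_\ell$ is zero, so
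\begin{equation}\label{Lambda}
e_\ell\equiv c_0\Lambda\pmod{e_0,\dots,e_{\ell-1}} .
\end{equation}
Here $\Lambda$ is the Frobenius obstruction to the existence of a power series solution of $\mathcal L$ with constant term $1$. On $Z_s$ the operator $\mathcal L$ is gauge equivalent to \eqref{GLE}. So $\Lambda=0$ is the log-free condition at $p_i$.

Replace $e_\ell$ by $\Lambda$ at each such pole. We obtain a subscheme $Y'\subset Z_s$ defined by $n$ equations, hence a local complete intersection of dimension one. It agrees with $Z_s$ on the interior, where $c_0$ is invertible. By Lemma \ref{Zlemma}(3) its non-interior points are isolated. As $Y'$ has no embedded or isolated points, it is the scheme-theoretic closure of its interior.

This proves (1). It also proves (2), since the equation is automatically log-free at $p_i$ when $i\in I$ and $y(p_i)\ne0$.

\textbf{Step 2: The form $\Omega$.}
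The form is unchanged by permutations of the roots and by changes of representatives. Let $x_1,\dots,x_k$ be the roots of $y_i$, and let $\mathsf V$ be their Vandermonde determinant. Evaluating \eqref{cluster} at $x_\mu$ gives
\[
\sum_je_jx_\mu^j=2\epsilon\,x_\mu\,y_i'(x_\mu)\,G_\mu .
\]
So the passage from the $G_\mu$ to the $e_j$ has determinant $\pm(2\epsilon)^kc_0\mathsf V$. Also $dc_0\wedge\dots\wedge dc_{k-1}=\pm\mathsf V\,dx_1\wedge\dots\wedge dx_k$. By the transformation law for residues, these roots contribute to $\Omega$ the factor
\[
\pm(2\epsilon)^k\,c_0\,\frac{dc_0\wedge\dots\wedge dc_{k-1}}{e_0\cdots e_{k-1}} .
\]

At a boundary point with finite $h$, equation \eqref{Lambda} turns this into
\[
\pm2^k\,\frac{dc_0\wedge\dots\wedge dc_\ell}{e_0\cdots e_{\ell-1}\Lambda}.
\]
So $\Omega$ extends to a generator of the dualizing sheaf there.

At $\infty_\bk$ we have $dh=-\epsilon^{-2}d\epsilon$. Thus $\Omega$ is a generator times $\epsilon^{n-2}\prod_iy_i(0)$. By Lemma \ref{Zlemma}(2), this vanishes to order $2n-2$. Hence $2p_a-2=(2n-2)F$, which proves (3). \qed

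\section{Flat families and the degeneration formula}

We prove Theorem \ref{A}, except for connectedness, which is proved in \S\ref{proofC}.

We use a standard fact. Let $X$ be Cohen--Macaulay of pure codimension $n$ in a manifold. Let $\Psi$ be a holomorphic map from a manifold such that $\Psi^{-1}(X)$ has codimension at least $n$. Then $\Psi^{-1}(X)$ is Cohen--Macaulay of pure codimension $n$, and its cycle is the intersection-theoretic pull-back $\Psi^*[X]$. Indeed, the equations of the graph of $\Psi$ form a regular sequence on the product of the source with $X$.

\medskip
\textbf{Step 1: Local construction.}
Work in a chart of \S\ref{charts}, and fix any $d\ge n$. Choose a monic polynomial $P$ of degree $d$, depending holomorphically on the point, such that
\[
P\equiv\epsilon(h+g)\pmod y .
\]
Let $\Psi=(y,P,\epsilon,\bn,\bp)$ and $\mathcal X=\Psi^{-1}(X)$, where $X$ is the model with $k=n$.

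Under $\Psi$, the equations \eqref{rat} become $\epsilon G_\mu=0$, and \eqref{E0} becomes \eqref{Z}. So $\mathcal X\subset Z$, with equality on the interior. By Lemma \ref{Zlemma}(1), all fibers of $\mathcal X\to S$ have dimension at most one. Therefore $\mathcal X$ and its fibers are Cohen--Macaulay of codimension $n$. As $S$ is smooth, $\mathcal X$ is flat over $S$.

\medskip
\textbf{Step 2: Regular fibers.}
Let $s$ be regular. Consider a point of $\mathcal X_s\setminus H$ with $y(p_i)=0$. Then $i\in I$, and the multiplicity is $\ell_i+1$. On $X^\circ$, the form
\[
\Theta=y^{-2}\prod_j(z-p_j)^{\ell_j}\exp\Big(-\frac2\epsilon\int P\Big)\,dz
\]
is holomorphic at $p_i$ and has no residue at the roots of $y$. By continuity, its integral over a small circle around $p_i$ vanishes at our point too.

At our point $\Theta$ has a pole of order $\ell_i+2$. Its residue therefore depends only on $P$ modulo $(z-p_i)^{\ell_i+1}$, and we may replace $P/\epsilon$ by $h+g$. This gives $\Res_{p_i}w^{-2}dz=0$. So the second solution $w\int w^{-2}dz$ has no logarithm.

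By Lemma \ref{Zlemma}, the non-interior points of $\mathcal X_s$ are thus isolated. Being Cohen--Macaulay, $\mathcal X_s$ is the scheme-theoretic closure of its interior. That is, it equals the GLC in this chart.

\medskip
\textbf{Step 3: Gluing.}
The space $\mathcal X$ has no embedded components. By flatness and Step 2, each of its components contains interior points over regular parameters. So $\mathcal X$ is the scheme-theoretic closure of the locus \eqref{G} over the regular part of $S$. This description depends neither on the chart nor on $P$. The spaces $\mathcal X$ therefore glue to the required family $\Y^I$.

The arithmetic genus is constant in a proper flat family, and Theorem \ref{B} computes it. If $I=\emptyset$, every point of a regular fiber $Z_s\setminus H$ is interior. The same reasoning then applies to $Z$ and gives $\Y^\emptyset=Z$. Its fibers are local complete intersections.

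\medskip
\textbf{Step 4: Special fibers.}
Take $d=n$, fix any $s$, and let $\Psi_s$ be the restriction of $\Psi$ to the fiber. The embedding $\iota_\bj$ changes neither $h$ nor $g$ in our chart. Also $P\equiv\epsilon(h+g)$ modulo any factor $\bar y$ of $y$. So Step 2, applied to the weights $\boldsymbol\lambda/2-\bj$, shows that
\[
\Psi_s^{-1}(X^\bj)=\iota_\bj\,\Y_{\boldsymbol\lambda/2-\bj,\,\mathbf q}(\tau)
\]
in the chart. For $|\bj|=n$ this is immediate. Applying $\Psi_s^*$ to Proposition \ref{cycle} gives (3). \qed

\begin{example}\label{notGor}
Take $\bn=(\frac12,\frac12,1)$ and $I=\{1,2,3\}$, so that $n=2$ and $F=4$. At $\bp=0$, the intersection of the fiber with $H$ has length $4$ by flatness. By \eqref{Delta0} and \eqref{Ej} it is contained in the spectrum of
\[
\cA_2(1,1,2)=\C[c_0,c_1]/(c_1^3,\,c_0c_1,\,c_0^2),
\]
so it equals this spectrum. The socle has dimension two. Hence the fiber is not Gorenstein.
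\end{example}

\section{Smoothness and irreducibility}

Fix $\bn$. Let $S_0$ be the $(r+1)$-dimensional manifold of pairs $(\bp,\tau)$ with distinct poles. Let $\mathcal Y_0\to S_0$ be the flat family of GLCs. It has pure dimension $r+2$, and it is smooth over $S_0$ along $H$.

\subsection{Monodromy and tangent spaces}
At a point with finite $h$, let $f$ be a primitive of $w^{-2}$. Call the point \emph{exceptional} if $I=\{1,\dots,r\}$ and $f$ is an elliptic function. Such points form an analytic subset $\Sigma\subset\mathcal Y_0\setminus H$.

\begin{proposition}\label{smooth}
The space $\mathcal Y_0$ is smooth outside $\Sigma$, and $\dim\Sigma\le r-1$. Every component of a fiber that misses $H$ lies in $\Sigma$.
\end{proposition}

\begin{proof}
Let $\mathbb T$ be the Zariski tangent space at a point with finite $h$. We regard its elements as points over the dual numbers, and write a dot for the variation at fixed $z$. Since $w$ is defined up to scale, a tangent vector determines $\dot f$ up to adding $\alpha+\beta f$. The pairs consisting of a tangent vector and a choice of $\dot f$ form a space $\widehat{\mathbb T}$ of dimension $\dim\mathbb T+2$.

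Over the dual numbers, $f$ is meromorphic at the roots away from the poles, by \eqref{G}. At $p_i$, with $x=z-p_i$, it has one of the forms
\begin{align*}
f&=\kappa_i+x^{\ell_i+1}\cdot(\text{unit})&&\text{if }\ell_i\notin\Z,\\
f&=\kappa_i\log x+x^{\ell_i+1}\cdot(\text{holomorphic})&&\text{if }\ell_i\in\Z_{<0},\\
f\text{ or }1/f&=\kappa_i+x^{\ell_i+1}\cdot(\text{unit})&&\text{if }i\in I.
\end{align*}
If $y(p_i)\ne0$, this follows by integration. If $y(p_i)=0$, we use \eqref{Lambda}, which holds with parameters and shows that $\Lambda=0$ on $\mathcal Y_0$. Then $\mathcal L$ has holomorphic solutions with exponents $0$ and $\ell_i+1$ over the dual numbers, and $f$ is a M\"obius transform of their ratio.

Along the two periods, $f$ has monodromy $f\mapsto\lambda_jf+t_j$, for $j=1,2$. Consider the linear map
\[
\mathsf M=(\dot\lambda_1,\dot\lambda_2,\dot t_1,\dot t_2,\dot\kappa_1,\dots,\dot\kappa_r)\colon\widehat{\mathbb T}\to\C^{r+4}.
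\]
On its kernel, $\xi=\dot f/f'$ is single-valued. It is holomorphic at the simple roots of $y$, where $\dot f$ has at most a double pole. By the local forms, it is holomorphic at $p_i$ with value $-\dot p_i$. Moreover
\[
\xi(z+1)=\xi(z),\qquad\xi(z+\tau)=\xi(z)-\dot\tau .
\]
So $\xi$ is constant and $\dot\tau=0$. If $\xi=0$, then $\dot\bp=0$ and $\dot u=0$, which force $\dot y=0$ and $\dot h=0$. Thus $\dim\ker\mathsf M\le1$.

For standard generators of the fundamental group of the punctured torus, the defining relation gives
\[
(1-\lambda_2)t_1-(1-\lambda_1)t_2=\sum_{i\notin I}C_i\kappa_i .
\]
The $C_i$ are nonzero constants that depend only on $\bn$. Outside $\Sigma$, the differential of this identity is a nontrivial linear condition on the image of $\mathsf M$. Hence $\dim\mathbb T+2\le(r+3)+1$, and $\mathcal Y_0$ is smooth there. For vectors tangent to $\Sigma$, the first four components of $\mathsf M$ vanish. This gives $\dim\Sigma+2\le r+1$.

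Finally, let a component of a fiber miss $H$. Then $Q$ is constant on it, and infinitely many lines of solutions are invariant under monodromy. So the projective monodromy is trivial, and $f$, a ratio of two solutions, is elliptic. If $i\notin I$, two independent solutions of the form $x^{-n_i}\cdot(\text{unit})$ would force $\ell_i+1\in\mathbb N$, a contradiction. So the component lies in $\Sigma$.
\end{proof}

\subsection{Two poles on the line}
The limit of a collision of two poles is governed by the following operators on polynomials of degree at most $k$:
\[
\mathcal J=z(z-1)\partial^2-\big(\ell_1(z-1)+\ell_2z\big)\partial,\qquad\mathcal D=z(z-1)\partial-kz .
\]
In the basis $v_j=z^j(z-1)^{k-j}$ we have $\mathcal Dv_j=-jv_j$ and
\begin{align*}
\mathcal Jv_j={}&j(j-1-\ell_1)\,v_{j-1}+\big(2j(k-j)-\ell_1(k-j)-\ell_2j\big)v_j\\
&+(k-j)(k-j-1-\ell_2)\,v_{j+1}.
\end{align*}
Let $j_0\le j\le j_1$ be the range of integers with $0\le j\le m_1$ and $0\le k-j\le m_2$. We assume that it is nonempty.

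\begin{lemma}\label{two}
The eigenvalues of $\mathcal J+2h\mathcal D$ that equal $-2hj+O(1)$ at $h=\infty$, for $j_0\le j\le j_1$, are the branches of one irreducible algebraic function of $h$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A tridiagonal determinant.}
The product of the two entries linking $v_{j-1}$ and $v_j$ is
\[
\beta(j)=j(j-1-\ell_1)(j-k-1)(j-k+\ell_2).
\]
It vanishes at $j_0$ and $j_1+1$, and at no integer in between. So the eigenvalues in question are the roots $\lambda$ of $\chi(\lambda,h)=\det M$. Here $M$ is the symmetric tridiagonal matrix indexed by $j_0,\dots,j_1$, with off-diagonal entries $\gamma_j=\sqrt{\beta(j)}$ and diagonal entries
\[
D(j)=2j(k-j)-\ell_1(k-j)-\ell_2j-2hj-\lambda .
\]
Let $N=j_1-j_0+1$ be the degree of $\chi$. We may assume $N\ge2$.

\textbf{Step 2: The Jacobian ideal.}
We claim that
\begin{equation}\label{Jac}
h^{N-2}\in(\chi,\ \partial_\lambda\chi,\ \partial_h\chi).
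\end{equation}
Over $\C[\lambda,h]/(\chi)$, the kernel of $M$ is freely generated by a vector $\psi$ with $\psi_{j_0}=1$. The adjugate of $M$ is $C\psi\psi^{T}$. The factor $C$ is a unit, because the corner entry of the adjugate is $\pm\prod\gamma_j$. Put $\mathsf m_e=\sum_jj^e\psi_j^2$. Then
\[
\partial_\lambda\chi=-C\,\mathsf m_0,\qquad\partial_h\chi=-2C\,\mathsf m_1 .
\]

Extend $\psi$ by zero and put $\varsigma_j=\gamma_j\psi_{j-1}\psi_j$. Multiply the relation $\gamma_j\psi_{j-1}+D(j)\psi_j+\gamma_{j+1}\psi_{j+1}=0$ by $\psi_j$, and also by $\gamma_{j+1}\psi_{j+1}-\gamma_j\psi_{j-1}$. For all $j\in\Z$ we get
\begin{gather*}
\varsigma_j+\varsigma_{j+1}=-D(j)\psi_j^2,\\
\beta(j+1)\psi_{j+1}^2-\beta(j)\psi_{j-1}^2+D(j)(\varsigma_{j+1}-\varsigma_j)=0 .
\end{gather*}
Let $g(j)=j^e$, and let $f$ be the polynomial with
\[
f(j)+f(j-1)=(Dg)(j-1)-(Dg)(j).
\]
Sum the second identity against $g$, and use the first to eliminate $\varsigma$. This gives $\sum_jq(j)\psi_j^2=0$, where
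\[
q(j)=\beta(j)g(j-1)-\beta(j+1)g(j+1)-D(j)f(j).
\]

We compute the leading term of $q$ in $j$. We have $f=-\frac12(Dg)'$ up to terms of degree at most $e-1$. Put $\Delta(j)=D(j)^2-4\beta(j+\frac12)$. Direct expansion gives $\Delta=8hj^3+O(j^2)$, and Taylor's formula gives
\[
q=\tfrac12\Delta g'+\tfrac14\Delta'g+O(j^{e+1})=(4e+6)\,h\,j^{e+2}+O(j^{e+1}).
\]
Hence $h\,\mathsf m_{e+2}\in(\mathsf m_0,\dots,\mathsf m_{e+1})$. By induction, $h^{e-1}\mathsf m_e\in(\mathsf m_0,\mathsf m_1)$ for $e\ge1$. By Lagrange interpolation, $1=\psi_{j_0}^2$ is a linear combination of $\mathsf m_0,\dots,\mathsf m_{N-1}$. This proves \eqref{Jac}.

\textbf{Step 3: B\'ezout's theorem.}
Suppose that $\chi=\chi_1\chi_2$, with degrees $1\le d_1\le d_2$. The top form of $\chi$ is $\pm\prod_j(\lambda+2hj)$, so the two curves do not meet at infinity. By \eqref{Jac} they meet only on the line $h=0$, hence in at most $d_1$ points.

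The operator $\mathcal J$ is triangular on the monomials $z^i$, with diagonal entries $i(i-1-\ell_1-\ell_2)$. So every root of $\chi(\lambda,0)$ is at most double. At a common point, the two curves are therefore graphs $\lambda=\lambda_1(h)$ and $\lambda=\lambda_2(h)$. Let $\nu$ be the order of $\lambda_1-\lambda_2$, which is their intersection multiplicity.

Along $\lambda=\frac12(\lambda_1+\lambda_2)$, the function $\chi$ and both its partial derivatives are $O(h^{2\nu-1})$. By \eqref{Jac}, $2\nu-1\le N-2$, so $\nu<N/2\le d_2$. The total intersection number is then less than $d_1d_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{proofC}
Fix $\tau$, and let $\mathcal Y_\tau$ be the family of GLCs over the connected space of distinct poles. Each section $\infty_\bk$, $\bk\in K$, consists of smooth points. So it lies on a unique irreducible component of $\mathcal Y_\tau$.

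\medskip
\textbf{Step 1: Joining the points at infinity.}
Any two elements of $K$ are joined within $K$ by moves that change only two entries. So suppose that $\bk,\tilde\bk\in K$ differ only in the first two entries, and put $k=k_1+k_2$. We show that their sections lie on the same component.

Take $p_1=0$ and $p_2=t$, and keep the other poles fixed and distinct. Use the chart at $t=0$ centered at $\infty_\bk$. Factor $y=y_{12}\,y_3\cdots y_r$ according to the pole that each root is near. Substitute
\[
z=t\hat z,\qquad\epsilon=t\hat\epsilon,\qquad y_{12}(z)=t^k\hat y(\hat z).
\]
The part of \eqref{Z} that belongs to $y_{12}$ becomes
\[
\hat y\ \big|\ \hat\epsilon\,\mathcal J\hat y+2b\,\hat z(\hat z-1)\,\hat y',
\]
where $b$ is holomorphic in all variables and equals $1$ at $t=0$.

At $t=0$ the system decouples. The factors $y_i=(z-p_i)^{k_i}$, $i\ge3$, are nondegenerate solutions of their equations. The equation for $\hat y$ says that it is an eigenvector of $\hat\epsilon\mathcal J+2\mathcal D$. Every eigenvector has degree exactly $k$, since $\mathcal D$ raises smaller degrees by one. It is a nondegenerate solution when its eigenvalue is simple.

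The spectrum is simple at $\hat\epsilon=0$, and hence outside a finite set. By Lemma \ref{two}, there is a loop in the $\hat\epsilon$-plane, based at $0$ and avoiding this set, that carries $v_{k_1}$ to $v_{\tilde k_1}$. By compactness and the implicit function theorem, the resulting path of nondegenerate solutions persists for small $t\ne0$. It joins $\infty_\bk$ to $\infty_{\tilde\bk}$ within the smooth locus of $Z_s$. So the two points lie on one component of the GLC, and the two sections lie on one component of $\mathcal Y_\tau$.

\medskip
\textbf{Step 2: Irreducibility.}
By Step 1, only one component of $\mathcal Y_\tau$ meets $H$. Any other component would lie in $\Sigma$ by Proposition \ref{smooth}. This is impossible, since it has dimension $r+1$. So $\mathcal Y_\tau$ is irreducible.

Consider the normalization of $\mathcal Y_\tau$. Its Stein factorization is irreducible and has a section, given by any $\infty_\bk$. Hence the fibers of the normalization are connected. The general one is smooth, and so irreducible. The general GLC is therefore irreducible. It is reduced, because it is Cohen--Macaulay and has a smooth point. This proves (1).

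\medskip
\textbf{Step 3: Smoothness and reducedness.}
The image of $\Sigma$ in $S_0$ has measure zero. By Proposition \ref{smooth} and Sard's theorem, almost all fibers of $\mathcal Y_0\to S_0$ are smooth. By properness, the singular fibers lie over a closed analytic subset. With Step 2 and Theorem \ref{B}, this gives (2); connectedness of all fibers is shown just below.

If some $\ell_i\notin\Z_{\ge0}$, then $\Sigma$ is empty. Every component of every GLC then contains a smooth point $\infty_\bk$, which gives (3). \qed

\begin{proof}[End of the proof of Theorem \ref{A}]
The map $\Y^I\to S$ is proper and flat, so every component dominates $S$. By Theorem \ref{C}(1), the fibers over a dense set are connected. The reduced Stein factorization is therefore finite and bimeromorphic over the manifold $S$, so it is an isomorphism. Hence all fibers are connected.
\end{proof}

\subsection{Proof of Corollary \ref{D}}
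Let $\bn\in(\frac12\mathbb N)^r$. A log-free equation has scalar local monodromies, whose product is $1$ because $n\in\Z$. Its two period monodromies therefore commute and have a common eigenvector $w$. The function $w'/w$ is elliptic, with residue $-n_i$ or $n_i+1$ at $p_i$ and residue $1$ at its other poles. So it defines a point of $\mathcal P_n\setminus H$, which lies on the GLC by Theorem \ref{B}(2). Thus $V_{\bn,\bp}(\tau)$ is the image of $\Y_{\bn,\bp}(\tau)\setminus H$. Its irreducibility follows from Theorem \ref{C}(1).

For smoothness, consider the total space of the $V_{\bn,\bp}(\tau)$ over $S_0$, at a point outside the image of $\Sigma$. One of the period monodromies $M_1,M_2$ is not scalar. So the preimage of the point in $\mathcal Y_0$ is finite, and the local dimension is at least $r+2$.

Repeat the proof of Proposition \ref{smooth}, with $f$ the ratio of any two independent solutions. Now $\dot f$ is determined up to $\mathfrak{sl}_2$, so $\dim\widehat{\mathbb T}=\dim\mathbb T+3$. The map
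\[
(\dot M_1,\dot M_2,\dot\kappa_1,\dots,\dot\kappa_r)\colon\widehat{\mathbb T}\to\C^{r+6}
\]
again has a kernel of dimension at most one, as $Q$ is determined by the Schwarzian derivative of $f$. The relation $M_1M_2=M_2M_1$ imposes at least two linear conditions on the image, because $1-\operatorname{Ad}M$ has rank two for non-scalar $M\in SL_2(\C)$. Hence $\dim\mathbb T\le r+2$, and the total space is smooth at the point. Sard's theorem shows that almost all fibers are smooth.

Finally let $\bn$ be arbitrary, and consider the map $(c,h)\colon\Y_{\bn,\bp}(\tau)\to\mathcal P_1$. The preimage of the section at infinity consists of the points $\infty_\bk$, and $1/h$ is a local coordinate at each. For general $\bp$, their images $\sum(k_i-n_i)p_i$ are distinct in $E_\tau$. So the map is birational onto its image.

The map $c$ is not constant. Indeed, its degree is constant in the family of Theorem \ref{A}, and the fiber over $\bp=0$ contains the classical Lam\'e curve, on which the degree is $n(n+1)/2$ \cite{LW}. Since $\mathbf z$ is a fiber coordinate on $\mathcal P_1$, it generates the function field of the GLC over $\C(E_\tau)$. So $W_{\bn,\bp}$ is its minimal polynomial, and is irreducible. \qed

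\end{document}
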